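# $N_\infty$-algebras are Mackey functors: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marc proved that the algebras in $G$-spaces over Rubin's $N_\infty$-operad model space-valued incomplete Mackey functors. We give a short proof based on a bar construction and a covering space argument. It works for every simplicial $N_\infty$-operad. It uses no model structure on algebras, no theorem on sifted colimits of algebras, no coherence theorem and no universal property of spans. Elmendorf's theorem is not needed either, and comes out as a special case.

## 1. Introduction

### Statement

Let $G$ be a finite group. An *indexing system* $\mathcal I$ [BH] specifies, for each $H\le G$, a class of *admissible* finite $H$-sets. These classes contain the trivial $H$-sets and are closed under isomorphism, restriction, conjugation, subobjects and finite sums. Moreover, $H\times_KT$ is admissible whenever the $H$-set $H/K$ and the $K$-set $T$ are.

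A map $p\colon S\to A$ of finite $G$-sets is admissible if every fibre $S_a=p^{-1}(a)$ is an admissible $G_a$-set. Let $\mathcal A_{\mathcal I}$ be the $(2,1)$-category of finite $G$-sets in which a morphism from $A$ to $B$ is a span
$$A\xleftarrow{\ p\ }S\xrightarrow{\ q\ }B\qquad\text{with $p$ admissible.}$$
Its 2-morphisms are the isomorphisms of spans, and composition is by pullback. An *$\mathcal I$-Mackey functor* is a functor from $\mathcal A_{\mathcal I}^{\rm op}$ to the $\infty$-category $\mathcal S$ of spaces that preserves finite products.

An operad $\mathcal O$ in $G$-simplicial sets is an *$N_\infty$-operad for $\mathcal I$* if the following hold.

* **(N1)** $\Sigma_n$ acts freely on $\mathcal O(n)$ for all $n$.
* **(N2)** Let $T$ be an $H$-set with underlying set $\{1,\dots,n\}$, and let $\Gamma_T\le G\times\Sigma_n$ be the graph of its action. Then $\mathcal O(n)^{\Gamma_T}$ is weakly contractible if $T$ is admissible, and empty otherwise.

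Let $W$ denote the *weak equivalences* of algebras: the maps that induce weak equivalences on $H$-fixed points for all $H\le G$.

**Theorem.** *For every $N_\infty$-operad $\mathcal O$ for $\mathcal I$, there are equivalences of $\infty$-categories*
$$\mathrm{Alg}_{|\mathcal O|}(\mathrm{Top}^G)[W^{-1}]\ \simeq\ \mathrm{Alg}_{\mathcal O}(\mathrm{sSet}^G)[W^{-1}]\ \simeq\ \mathrm{Fun}^\times(\mathcal A_{\mathcal I}^{\rm op},\mathcal S).$$
*The Mackey functor of an algebra $X$ has value $X^H$ at $G/H$. The free algebra on a finite $G$-set $A$ corresponds to the functor represented by $A$.*

### Previous results

The case of Rubin's operad $\mathcal O=\mathcal E_{\mathcal I}$ [R1, R2] is the main theorem of Marc [M1]. The only complete proof I know is the revised version of [M1] together with its companion [M2]. It has two parts.

1. A functor from $\mathcal A_{\mathcal I}$ to algebras is constructed and shown to be fully faithful. This uses a description of $\mathcal E_{\mathcal I}$ by trees, Rubin's coherence theorem for normed symmetric monoidal categories, semiadditivity of their 2-category, adjoints satisfying a Beck–Chevalley condition, and 2-categorical unfurling.
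2. The free algebras are shown to be compact projective generators. This uses a model structure on algebras, Elmendorf's theorem, Lurie's monadicity criterion, and the main theorem of [M2]. That theorem says that the forgetful functor preserves sifted homotopy colimits, and is proved by analysing cellular extensions of operads.

Independence of the choice of operad is left open in [M1, Conjecture 2.11].

For the complete indexing system there are related comparisons with other models, by Lenz [Le] and by Kong, May and Zou [KMZ].

### What is new

We replace both parts of Marc's proof. Let $\mathcal T$ be the simplicial category of free $\mathcal O$-algebras on finite $G$-sets.

**Proposition A.** *For any operad $\mathcal O$ in $G$-simplicial sets, $X\mapsto\mathrm{Map}_G(-,X)$ induces an equivalence*
$$\mathrm{Alg}_{\mathcal O}(\mathrm{sSet}^G)[W^{-1}]\simeq\mathrm{Fun}^\times(\mathcal T^{\rm op},\mathcal S).$$

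**Proposition B.** *If $\mathcal O$ is an $N_\infty$-operad for $\mathcal I$, there is an equivalence $\mathcal T\simeq\mathcal A_{\mathcal I}$ that is the identity on objects.*

For Proposition A we write down an inverse functor. All homotopy colimits in the proof are taken in presheaves, so no homotopy theory of algebras has to be developed first.

For Proposition B we observe that a map of free algebras is a span whose fibres are decorated with operations of $\mathcal O$. We then forget the decorations, which form a contractible space. The only coherence needed is the associativity and unitality of the operad.

Only (N1) and (N2) are used, so we obtain Marc's theorem for all $\mathcal O$, and with it his conjecture.

**Sources of the ideas.** The central role of free algebras on finite $G$-sets is as in [M1]. Section 3 adapts Badzioch's proof of rigidification for algebraic theories [Bad, §6], which Bergner [Bg] extended to many sorts. Their theorems do not apply as stated: a strictly product-preserving presheaf $M$ on $\mathcal T$ need not come from an algebra, since $M(G/H)$ need not equal $M(G/e)^H$. We observe that the method applies directly to the fixed point functor, and we give the whole argument. Nonequivariantly, operadic theories are described by decorated spans in work of Cranch [Cr] and Berman [Bm, §3.3]. Lemma 3 is a form of the familiar computation of fixed points of free algebras; compare [GM].

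## 2. Standard facts

Topological spaces are compactly generated. Finite $G$-sets are taken to have hereditarily finite underlying sets, so that they form a small category. Besides covering space theory and the adjoint functor theorem, we use three foundational facts. None of them involves operads or group actions.

**(F1) Localization.** A functor that preserves weak equivalences induces a functor of $\infty$-categorical localizations. A natural transformation between such functors induces a natural transformation.

**(F2) Nerves.** A simplicial category presents an $\infty$-category, by the coherent nerve of a fibrant replacement. A bicategory with invertible 2-cells presents one by its Duskin nerve. For a strict 2-category with invertible 2-cells, made simplicial by taking nerves of its hom-groupoids, the two agree. In either setting, a functor that is bijective on objects and a (weak) equivalence on hom-objects induces an equivalence of $\infty$-categories. See [HTT, §§1.1.5, 2.2.5], [Du] and [Ker, §§2.3–2.4].

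We suppress these nerves from the notation. The Duskin nerve of $\mathcal A_{\mathcal I}$ is the effective Burnside category of [Bar] used in [M1]. In both, an $n$-simplex consists of objects $A_i$, spans $S_{ij}$ for $i<j$, and compatible isomorphisms $S_{ik}\cong S_{ij}\times_{A_j}S_{jk}$.

**(F3) Presheaves.** For a small simplicial category $\mathcal C$, the localization of the category of simplicial functors $\mathcal C^{\rm op}\to\mathrm{sSet}$ at the objectwise weak equivalences is $\mathrm{Fun}(\mathcal C^{\rm op},\mathcal S)$. This is compatible with evaluation and the Yoneda embedding; see [HTT, 4.2.4.4 and §5.1] and [HA, 1.3.4.20].

The localization functor carries coproducts, filtered colimits and diagonals of simplicial objects to the corresponding colimits. This is checked objectwise, where it says that these constructions on simplicial sets are homotopy colimits; see [BK, Ch. XII] and [HTT, 4.2.4.1].

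## 3. Proof of Proposition A

Let $\mathcal O$ be any operad in $G$-simplicial sets. Write $\mathrm{Alg}$ for its category of algebras, and
$$FY=\coprod_{n\geq0}\mathcal O(n)\times_{\Sigma_n}Y^n$$
for the free algebra on $Y$.

Limits, filtered colimits and powers $X^K$ by simplicial sets are formed in $\mathrm{Alg}$ on underlying $G$-simplicial sets. The diagonal of a simplicial object, $(\operatorname{diag}X_\bullet)_k=(X_k)_k$, is also an algebra in the evident way. The category $\mathrm{Alg}$ is simplicial, with $\mathrm{Map}(X,Y)_k=\mathrm{Hom}(X,Y^{\Delta^k})$.

For a finite $G$-set $A$ we have $\mathrm{Map}(FA,X)=\mathrm{Map}_G(A,X)$, whose $k$-simplices are the $G$-maps $A\to X_k$. The category $\mathcal T$ has the finite $G$-sets as objects, and
$$\mathcal T(A,B)=\mathrm{Map}(FA,FB)=\mathrm{Map}_G(A,FB).$$
Disjoint unions are coproducts in $\mathcal T$. Let $\mathrm{Pre}$ be the category of simplicial functors $\mathcal T^{\rm op}\to\mathrm{sSet}$, and put $yA=\mathcal T(-,A)$.

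Call a presheaf *local* if its image in $\mathrm{Fun}(\mathcal T^{\rm op},\mathcal S)$ preserves finite products. Call a map $f$ of presheaves a *local equivalence* if, in that $\infty$-category, $\mathrm{Map}(f,Z)$ is an equivalence for every $Z$ that preserves finite products.

Local equivalences include the objectwise weak equivalences and satisfy two-out-of-three. By (F3), they are closed under filtered colimits and diagonals. By the Yoneda lemma in $\mathrm{Fun}^\times(\mathcal T^{\rm op},\mathcal S)$,
$$\text{a local equivalence between local presheaves is a weak equivalence.}\tag{1}$$

Define
$$R\colon\mathrm{Alg}\to\mathrm{Pre},\qquad RX(A)=\mathrm{Map}(FA,X).$$
Then $R(FA)=yA$. For $A=\coprod_i G/H_i$ we have $RX(A)=\prod_iX^{H_i}$, which is a finite limit formed in each simplicial degree. Hence:

* every $RX$ is local;
* $R$ preserves and reflects weak equivalences;
* $R$ commutes with limits, filtered colimits, powers and diagonals.

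Both $\mathrm{Alg}$ and $\mathrm{Pre}$ are varieties of many-sorted finitary algebras, so they are locally presentable. Since $R$ preserves limits and filtered colimits, it has a left adjoint $L$ [AR, 1.66]. Write $\eta_M\colon M\to RLM$ for the unit. The Yoneda lemma gives $L(yA)=FA$.

**Lemma 1.** *For a simplicial object $M_\bullet$ of $\mathrm{Pre}$, there is an isomorphism $L\operatorname{diag}M_\bullet\cong\operatorname{diag}LM_\bullet$ that identifies $\eta_{\operatorname{diag}M_\bullet}$ with $\operatorname{diag}\eta_{M_\bullet}$.*

*Proof.* For $G$-simplicial sets and for presheaves, $\operatorname{diag}X_\bullet=\int^n X_n\times\Delta^n$. So $\operatorname{diag}$ is left adjoint to $Y\mapsto Y^{\Delta^\bullet}$. The adjoint of $h\colon\operatorname{diag}X_\bullet\to Y$ is given by the maps
$$X_n\times\Delta^n\to Y,\qquad (x,\theta)\mapsto h(\theta^*x),$$
where $x\in(X_n)_k$, $\theta\colon[k]\to[n]$ and $\theta^*\colon X_n\to X_k$.

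This adjunction also holds in $\mathrm{Alg}$. Indeed, each $\theta^*$ is then an algebra map. So if $h$ is an algebra map, so is each $X_n\to Y^{\Delta^n}$. The converse follows by taking $\theta=\mathrm{id}$.

Since $R$ commutes with powers, for every algebra $Y$ we get
$$\mathrm{Hom}(\operatorname{diag}LM_\bullet,Y)\cong\mathrm{Hom}(LM_\bullet,Y^{\Delta^\bullet})\cong\mathrm{Hom}(M_\bullet,(RY)^{\Delta^\bullet})\cong\mathrm{Hom}(\operatorname{diag}M_\bullet,RY).$$
Taking $\theta=\mathrm{id}$ again shows that this bijection sends $h$ to $Rh\circ\operatorname{diag}\eta_{M_\bullet}$. Thus $\operatorname{diag}\eta_{M_\bullet}$ has the universal property of the unit. $\square$

For a presheaf $M$, let $QM$ be the diagonal of the bar construction
$$B_nM=\coprod_{A_0,\dots,A_n}yA_0\times\mathcal T(A_0,A_1)\times\dots\times\mathcal T(A_{n-1},A_n)\times M(A_n).$$
The augmentation $QM\to M$ is a natural weak equivalence. Indeed, after evaluating at $A$, inserting $\mathrm{id}_A$ at the front gives an extra degeneracy.

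**Lemma 2.** *For every presheaf $M$, the unit $QM\to RLQM$ is a local equivalence.*

*Proof.* Call a presheaf *good* if its unit is a local equivalence.

A finite coproduct of representables, possibly empty, is good. Indeed, $L$ and $F$ preserve coproducts, so the unit is the canonical map $\coprod_i yA_i\to y(\coprod_iA_i)$. Mapping it into $Z$ gives $Z(\coprod_iA_i)\to\prod_iZ(A_i)$, which is an equivalence when $Z$ preserves finite products.

Good presheaves are closed under filtered colimits, because $RL$ preserves these. They are closed under diagonals by Lemma 1.

It follows that every coproduct of representables is good, as the filtered colimit of its finite subcoproducts. Next, for any simplicial sets $K_i$, the presheaf $\coprod_i yA_i\times K_i$ is good, as the diagonal of $[n]\mapsto\coprod_i yA_i\times(K_i)_n$. Each $B_nM$ has this form. Hence the diagonal $QM$ is good. $\square$

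*Proof of Proposition A.* We show that $LQ$ is inverse to $R$.

Let $M\to M'$ be a weak equivalence. By Lemma 2, $RLQM\to RLQM'$ is a local equivalence. By (1) it is a weak equivalence. As $R$ reflects weak equivalences, $LQ$ preserves them.

If $M$ is local, so is $QM$. By Lemma 2 and (1), both natural maps
$$M\longleftarrow QM\longrightarrow RLQM\tag{2}$$
are then weak equivalences.

For an algebra $X$, let $e_X\colon LQRX\to X$ be adjoint to the augmentation $QRX\to RX$. This augmentation is a weak equivalence and equals $Re_X\circ\eta_{QRX}$. The map $\eta_{QRX}$ is a weak equivalence by (2). Hence so is $Re_X$, and so is $e_X$.

By (F1) and (F3), $R$ and $LQ$ induce functors between $\mathrm{Alg}[W^{-1}]$ and $\mathrm{Fun}(\mathcal T^{\rm op},\mathcal S)$, and $R$ lands in $\mathrm{Fun}^\times(\mathcal T^{\rm op},\mathcal S)$. The maps $e_X$ give $LQ\circ R\simeq\mathrm{id}$. The maps (2) give $R\circ LQ\simeq\mathrm{id}$ on $\mathrm{Fun}^\times(\mathcal T^{\rm op},\mathcal S)$. $\square$

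## 4. Proof of Proposition B

Now let $\mathcal O$ be an $N_\infty$-operad for $\mathcal I$.

### Operations indexed by finite sets

For a set $U$ with $n$ elements, put
$$\mathcal O(U)=\mathcal O(n)\times_{\Sigma_n}\mathrm{Bij}(\{1,\dots,n\},U).$$
A bijection $\alpha\colon U\to U'$ induces a $G$-map $\alpha_*\colon\mathcal O(U)\to\mathcal O(U')$. The operad structure consists of $G$-fixed units and $G$-maps
$$\gamma\colon\mathcal O(U)\times\prod_{u\in U}\mathcal O(V_u)\to\mathcal O\Big(\coprod_{u\in U}V_u\Big).$$
These are natural in bijections. They are associative and unital with respect to the canonical bijections between iterated disjoint unions.

Let $B$ be a finite $G$-set. A $k$-simplex of $FB$ is an isomorphism class $[U,o,x]$ of *triples*, consisting of a finite set $U$, an operation $o\in\mathcal O(U)_k$ and a function $x\colon U\to B$. An isomorphism $(U,o,x)\to(U',o',x')$ is a bijection $\alpha$ with $\alpha_*o=o'$ and $x'\alpha=x$. The group acts by $g(U,o,x)=(U,go,gx)$. Condition (N1) gives:
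$$\text{there is at most one isomorphism between two triples.}\tag{3}$$

Composition has the following description. Let $f\in\mathcal T(A,B)_k$, and let $z\in\mathrm{Map}_G(B,X)_k$ for an algebra $X$. If $f(a)=[U,o,x]$, then
$$(z\circ f)(a)=o\big((z(x(u)))_{u\in U}\big).\tag{4}$$

### Decorated spans

Let $S=(A\xleftarrow pS\xrightarrow qB)$ be any span of finite $G$-sets. Its simplicial set of *decorations* is
$$D(S)=\Big(\prod_{a\in A}\mathcal O(S_a)\Big)^G.$$
Explicitly, a simplex is a family $\omega=(\omega_a)$ such that $\omega_{ga}=(g_a)_*(g\omega_a)$, where $g_a\colon S_a\to S_{ga}$ is the action of $g$.

Choosing one point $a$ in each orbit of $A$ identifies $D(S)$ with the finite product of the simplicial sets $\mathcal O(|S_a|)^{\Gamma_{S_a}}$. So (N2) gives:
$$D(S)\text{ is weakly contractible if $p$ is admissible, and empty otherwise.}\tag{5}$$

Define a simplicial map
$$c_S\colon D(S)\to\mathcal T(A,B),\qquad c_S(\omega)(a)=[S_a,\omega_a,q|_{S_a}].$$
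The function $c_S(\omega)$ is equivariant because $g_a$ is an isomorphism from $g(S_a,\omega_a,q|_{S_a})$ to $(S_{ga},\omega_{ga},q|_{S_{ga}})$. An isomorphism of spans $\alpha\colon S\to S'$ induces $\alpha_*\colon D(S)\to D(S')$, and $c_{S'}\alpha_*=c_S$.

**Lemma 3.**

*(a) Every simplex of $\mathcal T(A,B)$ has the form $c_S(\omega)$.*

*(b) If $c_S(\omega)=c_{S'}(\omega')$, there is a unique isomorphism of spans $\alpha\colon S\to S'$ with $\alpha_*\omega=\omega'$.*

*Proof.* (a) Let $f\colon A\to(FB)_k$ be a $G$-map. Choose a triple $t_a=(S_a,\omega_a,q_a)$ representing each $f(a)$. Since $gf(a)=f(ga)$, there is an isomorphism $g_a\colon gt_a\to t_{ga}$.

The bijections $h_{ga}\circ g_a$ and $(hg)_a$ are both isomorphisms $hg\,t_a\to t_{hga}$, so they are equal by (3). Hence the $g_a$ define an action of $G$ on $S=\coprod_aS_a$ over $A$. The statement that each $g_a$ is an isomorphism of triples says exactly that $q=(q_a)$ is equivariant and that $\omega=(\omega_a)$ is a decoration. By construction, $f=c_S(\omega)$.

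(b) Apply (3) to each fibre. There is a unique bijection of sets $\alpha\colon S\to S'$ over $A$ and $B$ with $\alpha_*\omega=\omega'$. For $g\in G$, the bijection $g\alpha g^{-1}$ has the same properties, so it equals $\alpha$. Thus $\alpha$ is equivariant. $\square$

By Lemma 3 and (5), each $\mathrm{Aut}(S)$ acts freely on $D(S)$, and
$$\mathcal T(A,B)\cong\coprod_{[S]}D(S)/\mathrm{Aut}(S),\tag{6}$$
where $[S]$ runs over the isomorphism classes in $\mathcal A_{\mathcal I}(A,B)$. In particular, for such $S$ the map $c_S$ is a universal covering of a component of $\mathcal T(A,B)$, and all components are aspherical.

Decorations can be composed. Let $S$ be a span from $A$ to $B$ as above, and let $T$ be a span from $B$ to $C$. The fibre of $S\times_BT$ over $a$ is $\coprod_{s\in S_a}T_{q(s)}$. Define
$$*\colon D(S)\times D(T)\to D(S\times_BT),\qquad(\omega*\tau)_a=\gamma\big(\omega_a;(\tau_{q(s)})_{s\in S_a}\big).$$
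Because $\gamma$ is equivariant and natural in bijections, $\omega*\tau$ is a decoration and $*$ is natural in isomorphisms of spans.

Decorate each identity span by the unit of $\mathcal O$; this represents the identity in $\mathcal T$. The associativity and unit axioms of $\mathcal O$ say that *the associativity and unit isomorphisms of spans preserve decorations*. Finally, (4) with $X=FC$ gives
$$c_T(\tau)\circ c_S(\omega)=c_{S\times_BT}(\omega*\tau).\tag{7}$$

### The comparison

*Proof of Proposition B.* Let $\Pi K$ be the fundamental groupoid of a simplicial set $K$, with the vertices as objects. The functor $\Pi$ preserves finite products, so applying it to the mapping spaces of $\mathcal T$ gives a strict 2-category $\Pi\mathcal T$. By (6), the natural maps $\mathcal T(A,B)\to N\Pi\mathcal T(A,B)$ are weak equivalences. So $\mathcal T\simeq\Pi\mathcal T$ by (F2).

Let $\mathcal D$ be the following bicategory.

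* Its objects are the finite $G$-sets.
* Its 1-cells are pairs $(S,\omega)$ of a span $S$ and a vertex $\omega$ of $D(S)$. They compose by pullback and $*$.
* Its 2-cells are *all* isomorphisms of the underlying spans, with no condition on decorations.

By (5), the spans that occur are exactly those of $\mathcal A_{\mathcal I}$. The compositions of 2-cells, the associators and the unitors are taken from $\mathcal A_{\mathcal I}$, so the bicategory axioms hold. We give two strict functors
$$\mathcal A_{\mathcal I}\longleftarrow\mathcal D\xrightarrow{\ c\ }\Pi\mathcal T$$
that are the identity on objects and equivalences on hom-groupoids. By (F2), this proves the proposition.

The left functor forgets $\omega$. On hom-groupoids it is fully faithful by definition, and surjective on objects by (5).

The right functor sends $(S,\omega)$ to $c_S(\omega)$. Given a 2-cell $\alpha\colon(S,\omega)\to(S',\omega')$, by (5) there is a unique morphism
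$$u_\alpha\colon\alpha_*\omega\to\omega'\quad\text{in }\Pi D(S').$$
Put $c(\alpha)=c_{S'}(u_\alpha)$. The uniqueness of $u_\alpha$ shows that $c$ is a strict functor, as follows.

* For a vertical composite, $u_{\beta\alpha}=u_\beta\circ\beta_*(u_\alpha)$. Since $c_{S''}\beta_*=c_{S'}$ for $\beta\colon S'\to S''$, we get $c(\beta\alpha)=c(\beta)c(\alpha)$.
* For a horizontal composite, $u_{\alpha\times_B\beta}=u_\alpha*u_\beta$, since both sides have the same source and target. So by (7), $c$ preserves the composition of 1-cells and the horizontal composition of 2-cells. We noted above that it preserves identity 1-cells.
* If $\alpha$ preserves decorations, then $u_\alpha$ is an identity. So $c$ sends identity 2-cells, associators and unitors to identities.

On hom-groupoids, $c$ is surjective on objects by Lemma 3(a).

To see that it is fully faithful, fix $(S,\omega)$ and $(S',\omega')$. Lift each path from $c_S(\omega)$ to $c_{S'}(\omega')$ along $c_{S'}$ to a path ending at $\omega'$, and take the starting point of the lift. Since $c_{S'}$ is a universal covering of a component, this is a bijection from the morphisms $c_S(\omega)\to c_{S'}(\omega')$ in $\Pi\mathcal T(A,B)$ to the vertices of $D(S')$ over $c_S(\omega)$. It sends $c(\alpha)$ to $\alpha_*\omega$. By Lemma 3(b), $\alpha\mapsto\alpha_*\omega$ is a bijection from the isomorphisms $S\to S'$ to that same set of vertices. Hence $\alpha\mapsto c(\alpha)$ is bijective. $\square$

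## 5. Proof of the theorem, and consequences

*Proof of the Theorem.* Propositions A and B give the second equivalence. The descriptions in the statement follow from $RX(G/H)=X^H$ and $R(FA)=yA$.

For the first equivalence, $|-|$ and $\mathrm{Sing}$ preserve finite products. They therefore lift to an adjunction between $\mathcal O$-algebras and $|\mathcal O|$-algebras, where $\mathcal O$ acts on $\mathrm{Sing}\,Y$ through $\mathcal O\to\mathrm{Sing}|\mathcal O|$. Both functors commute with $H$-fixed points, which are finite limits. So both preserve weak equivalences, and the unit and counit are weak equivalences. Now apply (F1). $\square$

Taking $\mathcal O=\mathcal E_{\mathcal I}$ gives Marc's theorem. We record some further consequences.

1. **Transfers.** By (4), a span $A\leftarrow S\xrightarrow{q}B$ acts on the Mackey functor of $X$ by sending $z\colon B\to X$ to $a\mapsto\omega_a\big((z(q(s)))_{s\in S_a}\big)$. Here $\omega$ is any vertex of the contractible space $D(S)$.

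2. **The Kan extension form.** Restricting the inverse equivalence along the Yoneda embedding gives a fully faithful functor $\mathcal A_{\mathcal I}\to\mathrm{Alg}[W^{-1}]$ with $A\mapsto FA$. The representables are dense among Mackey functors, so the inverse equivalence is the left Kan extension of this functor. This is the form the equivalence takes in [M1].

3. **Independence of the operad.** The $\infty$-category of Mackey functors depends only on $\mathcal I$. So two $N_\infty$-operads for $\mathcal I$ have equivalent $\infty$-categories of algebras, as asserted in [M1, Conjecture 2.11].

4. **Elmendorf's theorem.** For the operad whose only operation is the identity, $\mathcal T$ is the category of finite $G$-sets. Its product-preserving presheaves are the presheaves on the orbit category. So Proposition A specializes to Elmendorf's theorem [El] for finite groups.

5. **Sifted colimits.** Sifted colimits in $\mathrm{Fun}^\times(\mathcal T^{\rm op},\mathcal S)$ are computed objectwise [HTT, 5.5.8.10]. By Proposition A and item 4, the forgetful functor from $\mathrm{Alg}[W^{-1}]$ to $G$-spaces therefore preserves them. This recovers the main theorem of [M2], without its hypothesis that the symmetric groups act freely.

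## Appendix. Rubin's operad satisfies (N1) and (N2)

This fact is due to Rubin [R1] and is presupposed by the statement of Marc's theorem. We include a proof for completeness.

Let $\Lambda(n)=\coprod_T(G\times\Sigma_n)/\Gamma_T$, where $T$ runs over the admissible $H$-sets of cardinality $n$, each with a chosen ordering, for all $H\le G$. Let $P$ be the free operad in $G$-sets on $\Lambda$. By definition, $\mathcal E_{\mathcal I}(n)$ is the nerve of the groupoid with object set $P(n)$ and exactly one morphism between any two objects. Its $\Gamma$-fixed points are contractible if $P(n)^\Gamma\neq\emptyset$, and empty otherwise.

Forgetting the $G$-action, $P$ is free on a sequence of free $\Sigma_n$-sets. So it maps to the associative operad, whose $n$th term is $\Sigma_n$. This gives (N1).

For (N2), let $H$ act diagonally on $P(T)$, so that $P(T)^H\cong P(n)^{\Gamma_T}$. The set $\Lambda(T)^H$ is nonempty exactly when $T$ is isomorphic to a restriction of a conjugate of an admissible set, that is, when $T$ is admissible. So it remains to show that $T$ is admissible whenever there is an $x\in P(T)^H$.

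Induct on the number of generators occurring in $x$. If $x$ is the unit, then $T$ is a point. Otherwise $x=\gamma(o;(x_u)_{u\in U})$ for a function $T\to U$ with fibres $T_u$, a generator $o\in\Lambda(U)$, and elements $x_u\in P(T_u)$. As $P$ is free, these data are unique up to a bijection of $U$. That bijection is itself unique, because the symmetric groups act freely on $\Lambda$.

As in Lemma 3(a), the invariance of $x$ now gives an $H$-action on $U$ for which $T\to U$ is equivariant and both $o$ and the family $(x_u)$ are invariant. Thus $U$ is admissible, and so are its orbits $H/H_u$. Each $H_u$-set $T_u$ is admissible by induction. Hence
$$T\cong\coprod_{[u]\in U/H}H\times_{H_u}T_u$$
is admissible. $\square$
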